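\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{propx}[thmx]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
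\newcommand{\sCM}{\underline{\mathrm{CM}}_0^{\Z}}
\newcommand{\fl}{\mathrm{fl}^{\Z}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{Triangle equivalences for graded complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ and $R'$ be positively graded complete intersections over a field, of any
dimension and codimension and with arbitrary singularities. Suppose that the degrees of
their relations are prime to the $a$-invariant and exceed twice the degrees of the
variables (four times, for hypersurfaces). We prove that every triangle equivalence
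$\sCM R\to\sCM R'$ is given, on all objects and functorially on modules of finite length,
by a graded isomorphism $R\to R'$ followed by shifts. We assume neither a dg enhancement
nor compatibility with the degree shift. In dimension one, it follows that the derived
category of the endomorphism algebra of the standard tilting object determines $R$, and
we compute its derived Picard group. An example shows that coprimality cannot be dropped.
The proof rests on a characterization of the residue field by cohomology operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tilting theory translates questions on Cohen--Macaulay modules into questions on
finite-dimensional algebras. Let $R$ be an $\N$-graded commutative Gorenstein ring of
dimension one with $R_0$ a field and non-negative $a$-invariant.
Buchweitz--Iyama--Yamaura \cite{BIY} constructed a standard tilting object $V$ in the
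stable category $\sCM R$, and thus an equivalence $\sCM R\simeq\per\Ga$ for
$\Ga=\End(V)$. For hypersurfaces, Iyama--Liu \cite{IL} described $\Ga$ by a quiver with
relations, allowing arbitrary weights, arbitrary fields and non-reduced rings.

Two questions arise from such a description. Does the triangulated category $\sCM R$
remember $R$, and what are its symmetries? For the derived category of a smooth projective
variety with ample or anti-ample canonical bundle, both were answered by Bondal--Orlov
\cite{BO}. We prove an analogue of their theorem for the following rings, in every
dimension.

\begin{assumption}\label{ass}
Let $k$ be a field and $Q=k[x_1,\dots,x_n]$ with $\deg x_s=w_s>0$. Put $w=\max_s w_s$.
Let $f_1,\dots,f_c$, $c\geq1$, be a homogeneous regular sequence of degrees
$d_1,\dots,d_c$, and let $R=Q/(f_1,\dots,f_c)$. Its $a$-invariant is
$a=\sum_jd_j-\sum_sw_s$. We assume that
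\begin{itemize}
\item[(1)] $d_j>2w$ for all $j$, and $d_1>4w$ if $c=1$;
\item[(2)] each $d_j$ is prime to $a$.
\end{itemize}
\end{assumption}

These conditions involve only the degrees. For instance, in the standard grading they hold
for every regular sequence of $c\geq2$ forms of a degree $d\geq3$ prime to $n$.

\begin{thmx}[see Theorem~\ref{thm:main} for details]\label{thm:A}
Let $R$ and $R'$ satisfy Assumption~\ref{ass}, with possibly different numerical data.
For each triangle equivalence $\Phi\colon\sCM R\to\sCM R'$, there are a graded algebra
isomorphism $\varphi\colon R\to R'$ and integers $i$, $p$ such that
$\Phi X\simeq\varphi_*X(i)[p]$ for all objects $X$. On graded modules of finite length,
these isomorphisms can be chosen functorially.
\end{thmx}

\begin{corx}[see Corollary~\ref{cor:picard} for details]
Suppose in addition that $R$ and $R'$ have dimension one. Let $\Ga$ and $\Ga'$ be the
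endomorphism algebras of their standard tilting objects.
\begin{itemize}
\item[a)] The algebras $\Ga$ and $\Ga'$ are derived equivalent if and only if $R$ and
$R'$ are isomorphic as graded algebras.
\item[b)] If $c\geq2$, the derived Picard group of $\Ga$ is $\Z^2\times\Aut(R)/k^\times$.
\end{itemize}
\end{corx}

The closest earlier results are the categorical Torelli theorems. If $R$ is the cone over
a smooth Fano complete intersection, then $\sCM R$ is its Kuznetsov component
\cite{Orlov}. Huybrechts--Rennemo \cite{HR} and Pirozhkov \cite{Pirozhkov} recover smooth
Fano hypersurfaces from this category together with the degree shift. Lin--Zhang
\cite{LZ} noticed that for a hypersurface satisfying (2), the degree shift is a power of
the Serre functor up to suspension, and they used this to recover smooth Fano
hypersurfaces from the dg category alone. We refer to \cite{LRZ,Lin,LZ2,Fano} for further
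Torelli theorems. Theorem~\ref{thm:A} determines the equivalences themselves. It also
covers positive $a$-invariants, as occur in dimension one, and non-reduced rings.

We use the observation of \cite{LZ} when $c=1$. The main case is $c\geq2$, where it has no
counterpart: the Serre functor and the suspension then generate a subgroup of index $|a|$
in the group $\Z^2$ of all shifts. Our idea is that, by (2), the missing shifts are line
bundles on the punctured spectrum of the ring of cohomology operators, and that an
equivalence has to preserve these line bundles. This allows us to apply the following
criterion, in which $\ce(Y,Y)$ is the sheaf defined by the self-extensions of $Y$.

\begin{propx}[see Proposition~\ref{prop:k} for details]
Let $Y\in\sCM R$. If $\ce(Y,Y)$ is locally free of rank $2^n$ and annihilated by
$x_1,\dots,x_n$, then $Y\simeq k(i)[p]$ for some integers $i$ and $p$.
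\end{propx}

Without (2), Theorem~\ref{thm:A} fails already in dimension one, see
Example~\ref{ex:twist}. We do not classify the equivalences in that case, nor for
Gorenstein rings which are not complete intersections.

Section~\ref{s:prelim} collects facts on stable cohomology. Section~\ref{s:k} proves the
criterion for the residue field. Section~\ref{s:results} states the main results and gives
examples, and Section~\ref{s:proofs} contains the proofs.

\begin{notation}
All functors are $k$-linear. We put $M(1)_i=M_{i+1}$ and $M_{\leq i}=M/M_{>i}$, and we
write $[1]$ for the suspension. We let $\fm=(x_1,\dots,x_n)$ and $e=n-c=\dim R$. The group
of graded automorphisms of $R$ is $\Aut(R)$; it contains $k^\times$ as the scalings
$r\mapsto b^{\deg r}r$. For $I\subseteq\{1,\dots,n\}$, we put $w_I=\sum_{s\in I}w_s$.
Data attached to $R'$ carry a prime.
\end{notation}

\section{Preliminaries}\label{s:prelim}

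In Sections~\ref{s:prelim} and~\ref{s:k}, we use only part (1) of Assumption~\ref{ass}.
It implies $f_j\in\fm^3$.

Let $\ct=\sCM R$ be the stable category of graded maximal Cohen--Macaulay modules which
are locally free away from $\fm$. We regard it as a thick subcategory of the graded
singularity category \cite{Buchweitz}. This gives a functor $\iota\colon\fl R\to\ct$ from
the category of graded modules of finite length. The category $\ct$ is $\Hom$-finite and
Krull--Schmidt, and $(a)[e-1]$ is a Serre functor by Auslander--Reiten duality, see
\cite{Auslander,BIY,HI}.

\begin{lemma}\label{lem:koszul}
Let $X\in\ct$ and let $b\neq0$ be an integer. For infinitely many positive multiples $m$
of $b$, the object $\bigoplus_{r=0}^e X(-rm)[r]^{\oplus\binom er}$ is isomorphic to a
module of finite length. In particular, the $k(i)$ generate $\ct$ as a thick subcategory.
\end{lemma}

\begin{proof}
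A power of $\fm$ acts as zero on $X$ in $\ct$. Taking powers of a homogeneous system of
parameters, we find one, say $z_1,\dots,z_e$, which acts as zero on $X$ and has common
degree $m$. The module $X/(z_1,\dots,z_e)X$ is the iterated cone of the $z_r$, and each of
these cones splits.
\end{proof}

Put $L=\Z^2$. For $\ell=(i,p)\in L$, we write $X\sh\ell=X(i)[p]$ and call $i$ the internal
and $p$ the cohomological degree. Put
\[
E(X,Y)=\bigoplus_{\ell\in L}\Hom_\ct(X,Y\sh\ell).
\]
Let $A=k[\chi_1,\dots,\chi_c]$ be the ring of cohomology operators, where $\chi_j$ has
degree $\delta_j=(-d_j,2)$. Its homogeneous elements act on $\ct$ by natural
transformations which commute with the shifts \cite{Eisenbud,AS}. If $c=1$, then $\chi_1$
is an isomorphism $\mathrm{id}\to\sh{\delta_1}$.

Let $P$ be $\Spec A$ with the origin removed. A \emph{sheaf} is an $L$-graded
quasi-coherent sheaf on $P$, that is, a compatible family of $L$-graded modules over the
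rings $A_{\chi_j}$. Every such line bundle has the form $\co\sh\ell$, since $A$ is
factorial. If $c\geq2$, then $\ell$ is unique and $\Hom(\co,\co\sh\ell)=A_\ell$. We denote
by $\ce(X,Y)$ the sheaf of $E(X,Y)$. For modules $X$ and $Y$, it is also the sheaf of
$\Ext_R^*(X,Y)$, because the two agree in large cohomological degrees.

We recall the construction of Shamash and Eisenbud \cite[Section~7]{Eisenbud}, see also
\cite{BW}. Let $M$ be a graded maximal Cohen--Macaulay module. Its minimal free resolution
$F$ over $Q$ has length $c$. A system of higher homotopies gives an endomorphism
$\sigma=\sum_{\alpha\in\N^c}\sigma_\alpha\chi^\alpha$ of $\cm=F\otimes_kA$ of degree
$(0,1)$, where $\sigma_0$ is the differential of $F$ and $\sigma^2=\sum_jf_j\chi_j$. For
each graded $R$-module $N$, the complex
\[
C(M,N)=\Hom_{Q\otimes A}(\cm,N\otimes_kA)
\]
computes $\Ext_R^*(M,N)$ together with its $A$-action and its connecting maps. The
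augmentation $F\to M$ induces a quasi-isomorphism
\begin{equation}\label{eq:end}
\End_{Q\otimes A}(\cm)\longrightarrow C(M,M),
\end{equation}
as one sees by filtering by the degree in the $\chi_j$. Since $C(M,k)$ is finitely
generated over $A$, the sheaf $\ce(X,k)$ is coherent, and it vanishes only if $X=0$.

Let $\xi_s\in\Ext^1_R(k,k)$ be dual to $x_s$; it has degree $(-w_s,1)$. Since
$f_j\in\fm^3$, a theorem of Sj\"odin \cite{Sjodin} gives $\Ext_R^*(k,k)=\La\otimes A$,
where $\La$ is the exterior algebra on $\xi_1,\dots,\xi_n$. We write $\La^+$ for its
radical. By \cite[Section~6]{Buchweitz}, there is a natural long exact sequence
\begin{equation}\label{eq:norm}
\cdots\to H^p\big(\RHom_R(M,R)\otimes^{\mathrm L}_RN\big)_0\to\Ext^p_R(M,N)_0\to
\Hom_\ct(M,N[p])\to\cdots
\end{equation}
for $M,N\in\fl R$, and we have $\RHom_R(k,R)=k(-a)[-e]$. The next lemma is due to
Buchweitz and Avramov--Veliche, see \cite[Propositions~8.4 and~8.5]{AV}.

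\begin{lemma}\label{lem:tate}
If $c=1$, then $E(k,k)=\La\otimes k[\chi_1^{\pm1}]$. If $c\geq2$, then
$E(k,k)=(\La\otimes A)\oplus J$, where $J$ is an ideal with $J^2=0$ on which each $\chi_j$
acts locally nilpotently.
\end{lemma}

Thus $\ce(k,k)=\La\otimes\co$. For $c\geq2$, the ideal $\fn=(\La^+\otimes A)\oplus J$ of
$E(k,k)$ is nilpotent with quotient $A$.

\begin{lemma}\label{lem:low}
If $M\in\fl R$ is concentrated in degrees at most $i$, then
$\Ext^p_R(M,k(-i))_0\to\Hom_\ct(M,k(-i)[p])$ is bijective for $p\leq1$. In particular,
$\End_\ct(k)=k$.
\end{lemma}

\begin{proof}
We show that the first term of \eqref{eq:norm} vanishes for $p\leq2$. By d\'evissage, we
may take $M=k(-i')$ with $i'\leq i$. The term is then $\Tor^R_{e-p}(k,k)_{i'-i-a}$. The
space $\Tor^R_r(k,k)$ lives in the degrees $w_I+\alpha\cdot d$ with $|I|+2|\alpha|=r$. For
$r\geq e-2$, we have
\[
a+w_I+\alpha\cdot d>2w(c+|\alpha|)-w(n-|I|)\geq w(c-2).
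\]
If $c=1$, the bound improves by $2w$. In all cases the left hand side is positive, so it
differs from $i'-i$.
\end{proof}

\section{Cohomology operators and the residue field}\label{s:k}

For $Y\in\ct$, the sheaf $\ce(Y,k)$ is a left module over $\La\otimes\co$.

\begin{proposition}\label{prop:k}
Let $Y\in\ct$ and $\cn=\ce(Y,k)$.
\begin{itemize}
\item[a)] If $\cn$ is locally free of rank one over $\La\otimes\co$ and
$\cn/\La^+\cn\simeq\co\sh{-\ell}$, then $Y\simeq k\sh\ell$.
\item[b)] If $\ce(Y,Y)$ is locally free of finite rank $r>0$ over $\co$ and annihilated by
$\fm$, then $r\geq2^n$. If equality holds, then $Y\simeq k\sh\ell$ for some $\ell\in L$.
\end{itemize}
\end{proposition}

\begin{proof}
a) We may assume $\ell=0$. It suffices to find a morphism $Y\to k$ whose class in
$\cn/\La^+\cn=\co$ is $1$. Such a morphism induces an isomorphism $\ce(k,k)\to\cn$, so its
cone $Z$ satisfies $\ce(Z,k)=0$ and vanishes. If $c=1$, then $P$ is affine and
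$E(Y,k)=H^0(P,\cn)$, so the morphism exists.

Let $c\geq2$. The $\La^+$-adic filtration of $\cn$ has quotients $\La^s\otimes\co$. Their
only higher cohomology is $H^{c-1}$, with a basis of elements $\xi_I\chi^{-\alpha}$, where
all $\alpha_j>0$. Such an element has degree $(\alpha\cdot d-w_I,\,|I|-2|\alpha|)$. If its
internal degree is zero, then $w|I|\geq\alpha\cdot d>2w|\alpha|$. Therefore
\begin{equation}\label{eq:van}
H^q(P,\cn)_{(0,p)}=0=H^q(P,\La^+\cn)_{(0,p)}\qquad\text{for }q>0,\ p\leq0.
\end{equation}
In particular, $1$ lifts to a section $v$ of $\cn$ of degree $(0,0)$.

Write $Y=M[-1]$ with $M$ maximal Cohen--Macaulay and put $C=C(M,k)$. Let $\check C$ be the
total \v Cech complex of $C$ for the covering of $P$ by the sets $\chi_j\neq0$. The
$A$-module $C$ is free on generators of cohomological degree at most $c$. The local
cohomology $H^c_{(\chi)}(A)$ lives in cohomological degrees at most $-2c$. So the cone of
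$C\to\check C$, which is quasi-isomorphic to $C\otimes_AH^c_{(\chi)}(A)[1-c]$, has
cohomology in negative degrees only. Hence $H^1(\check C)=\Ext^1_R(M,k)$. In the spectral
sequence
\[
H^q(P,\cn)_{(0,p)}\Longrightarrow H^{p+q+1}(\check C)_0,
\]
all differentials vanish on $v$ by \eqref{eq:van}. Thus $v$ comes from an element of
$\Ext^1_R(M,k)_0$, which is the required morphism.

b) Let $\cm$ be the factorization attached to $M=Y$. Fix $\fp\in P$ and put $O=A_\fp$.
After localizing at $\fp$, we retain only the parity of the cohomological degree. By
\eqref{eq:end}, the complex $W=\End(\cm_\fp)$ has free cohomology of rank $r$, and each
$x_s$ is null-homotopic on $\cm_\fp$, hence on $W$. So the tensor product of $W$ with the
Koszul complex on $x_1,\dots,x_n$ is a sum of $2^n$ shifts of $W$. It is also
quasi-isomorphic to $W/\fm W$. Hence the cohomology of $\End_O(\cm_\fp/\fm\cm_\fp)$ is
free of rank $2^nr$.

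The quotient $\cm_\fp/\fm^2\cm_\fp$ is a complex of finite free modules over the local
ring $O\otimes_kQ/\fm^2$. It is the sum of a contractible complex and a minimal complex
$\overline\cm$. Put $G=\overline\cm/\fm\overline\cm$. Then $\End_O(G)$ is minimal with
free cohomology. Since $O$ is regular, an acyclic $2$-periodic complex of finite free
$O$-modules is contractible, so $\End_O(G)$ is homotopy equivalent to its cohomology. By
minimality, its differential vanishes. Applying it to the projection onto the even part of
$G$, we see that the differential of $G$ vanishes too. Hence $\cn_\fp=\Hom_O(G,O)$ is free
of a rank $\rho$ satisfying $\rho^2=2^nr$.

The differential of $\overline\cm$ now has the form $\sum_sx_s\tau_s$ with
$\tau_s\in\End_O(G)$. The element $\xi_s$ acts on $\cn_\fp$ as the connecting map of the
extension $R/(\fm^2+(x_t)_{t\neq s})$ of $k$ by $k(-w_s)$. Up to sign, this is the
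transpose of $\tau_s$. A null-homotopy of $x_t$ on $\overline\cm$ reduces to an
endomorphism $h_t$ of $G$ such that $\tau_sh_t+h_t\tau_s$ is $1$ for $s=t$ and $0$
otherwise. The iterated graded commutator of $\tau_1\cdots\tau_n$ with $h_1,\dots,h_n$ is
therefore $\pm1$. So the socle of $\La$ acts non-trivially on the fibre of $\cn$ at $\fp$,
and this fibre contains a free module of rank one over $\La\otimes k(\fp)$. We obtain
$\rho\geq2^n$, that is, $r\geq2^n$.

If $r=2^n$, the fibre is free of rank one. By Nakayama's lemma and comparison of ranks,
$\cn_\fp$ is free of rank one over $\La\otimes O$. As $\fp$ is arbitrary, $\cn/\La^+\cn$
is a line bundle, and part a) applies.
\end{proof}

\section{Results for complete intersection singularities}\label{s:results}

Let $R$ and $R'$ satisfy Assumption~\ref{ass}. Note that $a\neq0$, and that
$\gcd(w_1,\dots,w_n)=1$ because this number divides both $a$ and $d_1$.

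\subsection{The classification of triangle equivalences}
A graded isomorphism $\varphi\colon R\to R'$ induces an equivalence
$\varphi_*\colon\ct\to\ct'$. We call the functors $\sh\ell\circ\varphi_*$, $\ell\in L$,
the \emph{elementary equivalences}.

\begin{theorem}\label{thm:main}
For each triangle equivalence $\Phi\colon\ct\to\ct'$, there is an elementary equivalence
$\Psi\colon\ct\to\ct'$ with the following properties.
\begin{itemize}
\item[a)] The functors $\Phi\iota$ and $\Psi\iota$ from $\fl R$ to $\ct'$ are isomorphic.
\item[b)] We have $\Phi X\simeq\Psi X$ for every $X\in\ct$.
\end{itemize}
In particular, $R$ and $R'$ are isomorphic as graded algebras.
\end{theorem}

\subsection{Derived Picard groups in dimension one}
Let $\dim R=1$. Then $a>0$ by part (1) of Assumption~\ref{ass}. Put $V^i=R(i)_{\geq0}$ for
$i\geq1$. By Theorem~1.4 and Lemma~4.13 of \cite{BIY}, the sum $V=\bigoplus_{i=1}^NV^i$ is
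a tilting object for all large $N$, and $\Hom_\ct(V^i,V^j)=\Hom_R(V^i,V^j)_0$. The latter
space lies in the graded total quotient ring $K$ of $R$. Let $\Ga=\End_\ct(V)$; its Morita
class does not depend on $N$. The \emph{derived Picard group} $\DPic(\Ga)$ consists of the
isomorphism classes of two-sided tilting complexes over $\Ga$.

\begin{corollary}\label{cor:picard}
Suppose that $R$ and $R'$ have dimension one.
\begin{itemize}
\item[a)] The algebras $\Ga$ and $\Ga'$ are derived equivalent if and only if $R$ and $R'$
are isomorphic as graded algebras.
\item[b)] The elementary equivalences give an isomorphism
\[
\DPic(\Ga)\simeq
\begin{cases}
L\times\Aut(R)/k^\times&\text{if }c\geq2,\\
L/\Z\delta_1\times\Aut(R)/k^\times&\text{if }c=1.
\end{cases}
\]
\end{itemize}
\end{corollary}

\subsection{Examples}

\begin{example}
Let $S$ be the numerical semigroup generated by $15$, $21$ and $35$. Its standard tilting
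algebra is the incidence algebra of a poset with $140$ elements \cite[Section~4.2]{IL}. We
have $k[S]=k[x,y,z]/(x^7-y^5,y^5-z^3)$, with $d_1=d_2=105$, $w=35$ and $a=139$. So
Assumption~\ref{ass} holds. Every graded automorphism of $k[S]$ is a scaling. Hence the
derived Picard group is free abelian of rank two, with basis $(1)$ and $[1]$.
\end{example}

\begin{example}\label{ex:twist}
We show that part (2) of Assumption~\ref{ass} is needed. Take the standard grading, $n=3$
and $(d_1,d_2)=(4,3)$. Then $\dim R=1$ and $a=4$. Consider the triangle
\[
k\xrightarrow{\ \chi_2\ }k\sh{\delta_2}\longrightarrow B\longrightarrow k[1].
\]
The sheaf $\ce(B,k)$ is supported on $\chi_2=0$. So the cone $Z$ of $\chi_1$ on $B$ has
$\ce(Z,k)=0$, and $\chi_1$ is invertible on $B$. Thus the Serre functor $(4)$ maps $B$ to
$B[2]$. Moreover, $E(B,k)$ is free over $\La[\chi_1^{\pm1}]$ on a generator of degree
$(0,1)$, and $E(B,B)$ is an extension of two copies of $\La[\chi_1^{\pm1}]$ with
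generators in degrees $(0,0)$ and $(3,-1)$. Reading off internal degrees, we find
\[
\Hom^*(B,k)=k[-1],\quad\Hom^*(B,B)=k\oplus k[-2],\quad\dim\Hom^*(B,B(-3))=4.
\]
So $B$ is $2$-spherical. Its twist \cite{ST} is an autoequivalence which maps $k$ to
$k\sh{\delta_2}$ and $B$ to $B[-1]$. The space $\Hom_\ct(k,k\sh{\delta_2})$ is spanned by
$\chi_2$, so an elementary equivalence with the same value on $k$ maps $B$ to $B(-3)[2]$.
By the dimensions above, this is not a suspension of $B$.
\end{example}

\section{Proofs of the results}\label{s:proofs}

Fix a triangle equivalence $\Phi\colon\ct\to\ct'$. The main step is the following.

\begin{proposition}\label{prop:simples}
There is an $\ell\in L$ such that $\Phi(k(i))\simeq k(i)\sh\ell$ for all $i\in\Z$.
\end{proposition}

Put $H=a\Z\times\Z\subseteq L$ and $H'=a'\Z\times\Z$. Let $h\mapsto h'$ be the isomorphism
$H\to H'$ which fixes $(0,1)$ and sends $(a,e-1)$ to $(a',e'-1)$. An equivalence commutes
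with Serre functors, so we can choose isomorphisms of functors
\[
u_h\colon\Phi\circ\sh h\longrightarrow\sh{h'}\circ\Phi\qquad(h\in H).
\]
If $c=1$, then $\sh h\simeq\mathrm{id}$ for $h=a\delta_1\neq0$. If $c\geq2$, the
homogeneous units of $E(k,k)$ have degree zero, so no such $h$ exists. Hence $c=1$ if and
only if $c'=1$.

\subsection{Proof of Proposition~\ref{prop:simples} in codimension at least two}
For an $L$-graded space $N$, we write $N_H$ for the sum of its components with degree in
$H$. Fix $i$ and put $Y_i=\Phi(k(i))$. For each $X\in\ct$, the rule
$\widetilde\alpha=u_h\circ\Phi\alpha$, for $\alpha$ of degree $h$, defines a linear
bijection
\[
E(X,k(i))_H\longrightarrow E(\Phi X,Y_i)_{H'}.
\]
The composite of $u_g$ and $u_h$ differs from $u_{g+h}$ by an automorphism of functors.
Since $\End(k(i))=k$, its value at $k(i)$ is a scalar $\gamma(g,h)\in k^\times$. For
$\beta\in E(k(i),k(i))_g$ and $\alpha\in E(X,k(i))_h$, naturality of $u_h$ gives
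\begin{equation}\label{eq:twist}
\widetilde\beta\,\widetilde\alpha=\gamma(g,h)\,\widetilde{\beta\alpha}.
\end{equation}

\emph{Step 1: the Veronese subrings of $A$ and $A'$.}
By \eqref{eq:twist}, the image $\widetilde{\fn_H}$ of $\fn_H$ is a nilpotent ideal of
$E(Y_i,Y_i)_{H'}$. The quotient has dimension $\dim A_h$ in degree $h'$. The cohomology
operators of $R'$ give a graded ring homomorphism
\[
\theta_i\colon A'_{H'}\longrightarrow E(Y_i,Y_i)_{H'}/\widetilde{\fn_H}.
\]
Suppose that no $\theta_i$ with $0\leq i<|a|$ is injective. A product of elements of the
kernels is a non-zero homogeneous $z\in A'$ which is nilpotent on each of these $Y_i$.
Their shifts by $H'$ generate $\ct'$ by Lemma~\ref{lem:koszul}. So $z$ is nilpotent on
every object of $\ct'$, which is false for $k$. Thus some $\theta_i$ is injective, and
$\dim A'_{h'}\leq\dim A_h$ for all $h$. The same argument for $\Phi^{-1}$ gives equality,
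so this $\theta_i$ is bijective. Replacing $\Phi$ by $\Phi\circ(i)$, we assume $i=0$ and
write $Y=Y_0$.

\emph{Step 2: removal of the scalars.}
Let $H_0\subseteq H$ be generated by the degrees occurring in $A_H$. For $f\in H_0$, the
objects $k$ and $k\sh f$ are joined by a zigzag of non-zero morphisms between shifts of
$k$. So an automorphism of functors as above takes the same scalar value on both, and
\begin{equation}\label{eq:cocycle}
\gamma(f,g)\,\gamma(f+g,h)=\gamma(g,h)\,\gamma(f,g+h)\qquad(f\in H_0,\ g,h\in H).
\end{equation}
In particular, $\gamma$ is a $2$-cocycle on $H_0$. The target of $\theta_0$ is commutative
and $A$ is a domain, so the bicharacter $\gamma(g,h)/\gamma(h,g)$ of $H_0$ is trivial. A
symmetric cocycle on a free abelian group is a coboundary. Rescaling the $u_h$, we achieve
$\gamma=1$ on $H_0\times H_0$. In each other coset of $H_0$, choose a representative $h$
and rescale the $u_{g+h}$ so that $\gamma(g,h)=1$ for $g\in H_0$. Then
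\eqref{eq:cocycle} gives $\gamma=1$ on $H_0\times H$.

Now $\alpha\mapsto\widetilde\alpha$ respects left multiplication by elements of degree in
$H_0$, and $\theta_0$ becomes an isomorphism of graded rings
$\theta\colon A'_{H'}\to A_H$.

\emph{Step 3: the degree shift as a line bundle.}
By part (2) of Assumption~\ref{ass}, each $\delta_j$ generates $L/H$. So $A_{\chi_j}$ has
a homogeneous unit in every coset of $H$. Therefore $N\mapsto N_H$ is a tensor equivalence
from $L$-graded $A_{\chi_j}$-modules to $H$-graded modules over
$(A_{\chi_j})_H=A_H[\chi_j^{-|a|}]$. These equivalences identify sheaves on $P$ with
$H$-graded sheaves on the punctured spectrum of $A_H$. The same holds for $R'$. Thus
$\theta$ induces a tensor equivalence $\Theta$ from sheaves on $P$ to sheaves on $P'$.

On line bundles, we have $\Theta(\co\sh\ell)\simeq\co\sh{\lambda\ell}$ for an automorphism
$\lambda$ of $L$ which extends $h\mapsto h'$. Taking morphisms from $\co$, we get
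$\dim A_\ell=\dim A'_{\lambda\ell}$. The Hilbert series
$\prod_j(1-t^{\delta'_j})^{-1}$ determines the $\delta'_j$ with their multiplicities. So
$c=c'$, and $\lambda\delta_j=\delta'_j$ after renumbering. Since $\lambda$ fixes $(0,1)$,
we have $\lambda(1,0)=(\varepsilon,v)$ with $\varepsilon=\pm1$. The equality
$(-\varepsilon d_1,2-vd_1)=(-d'_1,2)$ forces $\varepsilon=1$ and $v=0$. Hence $\lambda$ is
the identity. In particular, $a=a'$, $e=e'$, $n=n'$ and $h'=h$.

\emph{Step 4: the image of $k$.}
Filter $E(k,k)$ by the ideals $(\La^{\geq s}\otimes A)\oplus J$, $0\leq s\leq n+1$, and
transport their $H$-parts to $E(Y,Y)_H$. Under this transport, a homogeneous $z\in A'_H$
acts as left multiplication by $\theta(z)+\nu$ for some $\nu\in\fn_H$. On the quotient
$(\La^s\otimes A)_H$, this is the action of $\theta(z)$. On $J_H$, it is locally nilpotent
if $z$ has non-zero degree. Consequently, $\ce(Y,Y)$ has a finite filtration with
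quotients
\[
\Theta(\La^s\otimes\co)\simeq\La^s\otimes\co\qquad(0\leq s\leq n).
\]
So $\ce(Y,Y)$ is locally free of rank $2^n$. The sections of these quotients form
$\La\otimes A'$, because $c\geq2$. Hence $\ce(Y,Y)$ has no non-zero section of positive
internal degree. Each $x'_s\cdot\mathrm{id}_Y$ defines such a section, so $\fm'$
annihilates $\ce(Y,Y)$. Part b) of Proposition~\ref{prop:k} gives $Y\simeq k\sh\ell$.
Composing $\Phi$ with $\sh{-\ell}$, we assume $Y=k$.

\emph{Step 5: the image of $k(i)$.}
Let $X=k(i)$ and $\cn=\ce(\Phi X,k)$. As $E(X,k)=E(k,k)(-i)$, the argument of Step~4 shows
that $\cn$ is locally free of rank $2^n$. We have $\widetilde{\fn_H}=\fn'_H$, since each
is the largest nilpotent graded ideal. Therefore
\[
E(\Phi X,k)_H/\fn'_HE(\Phi X,k)_H\simeq E(X,k)_H/\fn_HE(X,k)_H,
\]
compatibly with $\theta$. By the tensor equivalences of Step~3, this says that
\[
\cn/\La'^+\cn\simeq\Theta\big(\ce(X,k)/\La^+\ce(X,k)\big)\simeq\co(-i).
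\]
So $\cn$ is locally cyclic over $\La'\otimes\co$, and locally free of rank one by
comparison of ranks. Part a) of Proposition~\ref{prop:k} gives $\Phi X\simeq k(i)$. \qed

\subsection{Proof of Proposition~\ref{prop:simples} for hypersurfaces}
The map $H\to L/\Z\delta_1$ is surjective by part (2) of Assumption~\ref{ass}. By
Lemma~\ref{lem:tate}, its kernel consists of the $h$ with $\sh h\simeq\mathrm{id}$. So
$h\mapsto h'$ induces an isomorphism $\lambda\colon L/\Z\delta_1\to L/\Z\delta_1'$ with
$\Phi\circ\sh\ell\simeq\sh{\lambda\ell}\circ\Phi$ and $\lambda(0,1)=(0,1)$. Dividing by
$(0,1)$, we find $d_1=d'_1$. The group $L/\Z\delta_1$ has rank one, so $\lambda$ preserves
the homomorphism $q(i,p)=p+2i/d_1$.

Since $d_1>4w$, the degrees occurring in $E(k,k)$ satisfy $q=0$ or $q>1/2$. On the other
hand, $0<q(w'_s,0)<1/2$. Hence each $x'_s$ acts as zero on $Y=\Phi k$. The rank of
$\ce(Y,Y)$ is $\sum_{\ell\in L/\Z\delta_1}\dim\Hom(Y,Y\sh\ell)=2^n$.
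Proposition~\ref{prop:k} gives $n\geq n'$, and so $n=n'$ by symmetry. By the same
proposition, $Y$ is a shift of $k$, and we may assume $Y=k$.

Now $\Phi(k\sh\ell)\simeq k\sh{\lambda\ell}$ for all $\ell$. In the category of shifts of
$k$, the radical modulo its square is spanned by the $\xi_s$. So $\lambda$ maps each
$(-w_s,1)$ to some $(-w'_t,1)$, and $w_s=w'_t$ since $q$ is preserved. These elements and
$(0,1)$ generate $L$. Hence $\lambda$ is the identity. \qed

\subsection{Modules of finite length}
The functor $\iota$ need not be full or faithful. We nevertheless recover $\fl R$ from
$\ct$ and the objects $k(i)$. A \emph{tower} is a family of triangles
\[
S_i\xrightarrow{\ \alpha\ }X_i\xrightarrow{\ \beta\ }X_{i-1}
\xrightarrow{\ \partial\ }S_i[1]\qquad(i\in\Z)
\]
in $\ct$ with $S_i\in\add k(-i)$, $X_i=0$ for $i\ll0$ and $S_i=0$ for $i\gg0$. A morphism
of towers consists of morphisms $s_i$ on the $S_i$ and $t_i$ on the $X_i$ which form
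morphisms of triangles. Each $M\in\fl R$ gives a tower with $S_i=M_i$ and
$X_i=M_{\leq i}$.

\begin{lemma}\label{lem:towers}
This functor from $\fl R$ to the category of towers is an equivalence.
\end{lemma}

\begin{proof}
Since $\End_\ct(k)=k$, the $s_i$ are just linear maps. So the functor is faithful. Given a
tower, suppose that $X_{i-1}$ has been identified with a module in degrees less than $i$.
By Lemma~\ref{lem:low}, the morphism $\partial$ is the class of an extension of modules,
and the triangle of this extension is isomorphic to the given one. By induction, the
functor is dense.

Let $(s_i,t_i)$ be a morphism between the towers of $M$ and $N$. Put
$\psi_i=\bigoplus_{j\leq i}s_j$. We show by induction that $\psi_i$ is $R$-linear with
image $t_i$ in $\ct$. By Lemma~\ref{lem:low}, the equality
$s_i[1]\partial=\partial\psi_{i-1}$ holds in $\Ext^1_R(M_{\leq i-1},N_i)_0$. So $s_i$ and
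$\psi_{i-1}$ extend to a morphism of short exact sequences, and $\psi_i$ is $R$-linear.
The difference $t=t_i-\psi_i$ satisfies $\beta t=0$ and $t\alpha=0$. Thus $t=\alpha v$,
where $v\colon M_{\leq i}\to N_i$ is a module map by Lemma~\ref{lem:low}. Let
$\pi\colon M_{\leq i}\to M_i$ be a projection onto a complement of $(\fm M)_i$ in $M_i$
which kills $(\fm M)_i$ and the lower degrees. It is $R$-linear and $v=v\alpha\pi$. Hence
$t=t\alpha\pi=0$.
\end{proof}

The next lemma says that a certain twisting system in the sense of Zhang \cite{Zhang} is
trivial. Let $\omega_i$ denote the functor $M\mapsto M_i$.

\begin{lemma}\label{lem:untwist}
Let $\Xi\colon\fl R\to\fl R'$ be an equivalence with $\omega'_i\Xi\simeq\omega_i$ for all
$i$. Then $\Xi\simeq\varphi_*$ for a graded isomorphism $\varphi\colon R\to R'$.
\end{lemma}

\begin{proof}
The functor $\omega_i$ is pro-represented by the truncations of $R(-i)$, so the natural
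transformations $\omega_i\to\omega_{i+r}$ form $R_r$. Chosen isomorphisms
$\omega'_i\Xi\simeq\omega_i$ therefore give graded linear bijections
$\varphi_i\colon R\to R'$ such that the action of $y\in R$ on $M_i$ corresponds to that of
$\varphi_i(y)$ on $(\Xi M)_i$. For homogeneous $y$ and $z$, they satisfy
\[
\varphi_i(yz)=\varphi_i(y)\,\varphi_{i+\deg y}(z).
\]
It suffices to make the $\varphi_i(x_s)$ independent of $i$.

We have $\varphi_i(\fm^2)=\fm'^2$. So the $\varphi_i(x_s)$ form a basis of
$\fm'/\fm'^2$, and $w=w'$. As $R'$ agrees with $Q'$ in degrees at most $2w$, they are
pairwise non-associate irreducible elements of $Q'$, and the equality
\[
\varphi_i(x_s)\,\varphi_{i+w_s}(x_t)=\varphi_i(x_t)\,\varphi_{i+w_t}(x_s)
\]
holds in $Q'$. By unique factorization, $\varphi_{i+w_t}(x_s)$ is proportional to
$\varphi_i(x_s)$ for $t\neq s$. If the $w_t$ with $t\neq s$ generate $\Z$, the line
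$k\varphi_i(x_s)$ is thus independent of $i$. Otherwise $w_s$ is not in the subgroup they
generate. Then $R_{w_s}=kx_s$, and the conclusion is the same.

Write $\varphi_i(x_s)=b_{i,s}\varphi_0(x_s)$. The displayed equality says that the
invertible operators $v_i\mapsto b_{i,s}v_{i+w_s}$ on $\bigoplus_{i\in\Z}kv_i$ commute.
Some Laurent monomial in them has degree one. Rescaling the chosen isomorphisms amounts to
rescaling the $v_i$, so we may assume that this monomial maps $v_i$ to $v_{i+1}$ for all
$i$. The operators commute with it, so $b_{i,s}$ is independent of $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
a) By Proposition~\ref{prop:simples}, we may assume $\Phi(k(i))\simeq k(i)$ for all $i$.
Then $\Phi$ induces an equivalence between the categories of towers. By
Lemma~\ref{lem:towers}, we obtain an equivalence $\Xi\colon\fl R\to\fl R'$. Looking at the
terms $S_i$, we get $\omega'_i\Xi\simeq\omega_i$. Looking at the terms $X_i$ for $i\gg0$,
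we get $\iota'\Xi\simeq\Phi\iota$. Lemma~\ref{lem:untwist} gives the assertion.

b) Composing with $\Psi^{-1}$, we assume $R=R'$ and $\Phi\iota\simeq\iota$. Then $\Phi$
commutes with $(a)$ and $[1]$. By Lemma~\ref{lem:koszul}, we have
\[
\bigoplus_{r=0}^e(\Phi X)(-rm)[r]^{\oplus\binom er}\simeq
\bigoplus_{r=0}^eX(-rm)[r]^{\oplus\binom er}
\]
for infinitely many multiples $m$ of $a$. Let $\mathcal S$ be the finite set of
isomorphism classes of indecomposable summands of $X\oplus\Phi X$. The degree shifts of a
non-zero object are pairwise non-isomorphic. So for large $m$, no $Z(-rm)[r]$ with
$Z\in\mathcal S$ and $1\leq r\leq e$ belongs to $\mathcal S$. Comparing the multiplicities
of the members of $\mathcal S$ on both sides gives $\Phi X\simeq X$. \qed

\subsection{Proof of Corollary~\ref{cor:picard}}
a) A derived equivalence restricts to an equivalence $\per\Ga\simeq\per\Ga'$, that is,
$\ct\simeq\ct'$. So Theorem~\ref{thm:main} applies. The converse is clear.

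b) Elementary equivalences lift to the dg singularity category. Hence they are given by
two-sided tilting complexes \cite{Keller}, and we obtain a homomorphism
$L\times\Aut(R)\to\DPic(\Ga)$. A two-sided tilting complex is trivial as soon as its
functor is isomorphic to the identity on $\add V$, since it is then concentrated in degree
zero and isomorphic to $\Ga$ as a bimodule.

We prove surjectivity. By Theorem~\ref{thm:main}, it suffices to consider a two-sided
tilting complex whose functor satisfies $\Phi\iota\simeq\iota$. Since
$V^i\simeq(R(i)/V^i)[-1]$ in $\ct$, we get isomorphisms $\eta_i\colon\Phi V^i\to V^i$
which are natural for multiplication by homogeneous elements of $R$. Let
$y\colon V^i\to V^j$ be any morphism, viewed as an element of $K$. Choose a homogeneous
non-zero-divisor $r$ with $ry\in R$. Naturality for $r$ and $ry$ gives
\[
r\circ\big(\eta_j\,\Phi(y)\,\eta_i^{-1}-y\big)=0.
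\]
As $r$ is invertible in $K$, the $\eta_i$ are natural for $y$ as well. So the complex is
trivial.

The kernel contains the scalings, and it contains $\delta_1$ if $c=1$. Conversely, let
$(\ell,\varphi)$ lie in the kernel. Then $k\sh\ell\simeq k$. By Lemma~\ref{lem:tate}, we
have $\ell=0$ if $c\geq2$, and $\ell\in\Z\delta_1$ if $c=1$. So $\varphi_*$ is isomorphic
to the identity as a triangle functor. By Lemma~\ref{lem:towers}, it is also isomorphic to
the identity of $\fl R$. Such an isomorphism acts on each $\omega_i$ by a scalar $b_i$.
With a suitable choice of its direction, we get $\varphi(x_s)=(b_{i+w_s}/b_i)x_s$ for all
$i$ and $s$. Thus $b_{i+1}/b_i$ is periodic modulo each $w_s$. It is therefore constant,
and $\varphi$ is a scaling. \qed

\begin{thebibliography}{99}
\bibitem{Auslander} M. Auslander, \emph{Functors and morphisms determined by objects},
Lecture Notes in Pure Appl. Math. 37, Dekker, 1978, 1--244.
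\bibitem{AS} L. Avramov and L.-C. Sun, \emph{Cohomology operators defined by a
deformation}, J. Algebra 204 (1998), 684--710.
\bibitem{AV} L. Avramov and O. Veliche, \emph{Stable cohomology over local rings},
Adv. Math. 213 (2007), 93--139.
\bibitem{BO} A. Bondal and D. Orlov, \emph{Reconstruction of a variety from the derived
category and groups of autoequivalences}, Compositio Math. 125 (2001), 327--344.
\bibitem{Buchweitz} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate
cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.
\bibitem{BIY} R.-O. Buchweitz, O. Iyama and K. Yamaura, \emph{Tilting theory for
Gorenstein rings in dimension one}, Forum Math. Sigma 8 (2020), e36.
\bibitem{BW} J. Burke and M. Walker, \emph{Matrix factorizations in higher codimension},
arXiv:1205.2552.
\bibitem{Fano} \emph{Categorical Torelli theorem for smooth Fano varieties},
arXiv:2610.25428.
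\bibitem{Eisenbud} D. Eisenbud, \emph{Homological algebra on a complete intersection, with
an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.
\bibitem{HI} N. Hanihara and O. Iyama, \emph{Enhanced Auslander--Reiten duality and Morita
theorem for singularity categories}, arXiv:2209.14090.
\bibitem{HR} D. Huybrechts and J. Rennemo, \emph{Hochschild cohomology versus the Jacobian
ring, and the Torelli theorem for cubic fourfolds}, arXiv:1610.04128.
\bibitem{IL} O. Iyama and J. Liu, \emph{Tilting theory for hypersurface singularities of
dimension one}, arXiv preprint, August 2025.
\bibitem{Keller} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup.
27 (1994), 63--102.
\bibitem{Lin} X. Lin, \emph{Group action of Hochschild--Serre algebra and categorical
reconstruction}, arXiv:2609.07562.
\bibitem{LRZ} X. Lin, J. Rennemo and S. Zhang, \emph{IVHS via Kuznetsov components and
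categorical Torelli theorems for weighted hypersurfaces}, arXiv:2408.08266.
\bibitem{LZ} X. Lin and S. Zhang, \emph{Serre algebra, matrix factorization and
categorical Torelli theorem for hypersurfaces}, arXiv:2310.09927.
\bibitem{LZ2} X. Lin and S. Zhang, \emph{Categorical Torelli and Fourier--Mukai partners
of hypersurfaces}, arXiv:2611.05915.
\bibitem{Orlov} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated
categories of singularities}, Progr. Math. 270, Birkh\"auser, 2009, 503--531.
\bibitem{Pirozhkov} D. Pirozhkov, \emph{Categorical Torelli theorem for hypersurfaces},
arXiv:2208.13604.
\bibitem{ST} P. Seidel and R. Thomas, \emph{Braid group actions on derived categories of
coherent sheaves}, Duke Math. J. 108 (2001), 37--108.
\bibitem{Sjodin} G. Sj\"odin, \emph{A set of generators for $\Ext_R(k,k)$}, Math. Scand.
38 (1976), 199--210.
\bibitem{Zhang} J. J. Zhang, \emph{Twisted graded algebras and equivalences of graded
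categories}, Proc. London Math. Soc. 72 (1996), 281--311.
\end{thebibliography}

\end{document}
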